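\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Sf}{\mathcal S}
\newcommand{\Of}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathfrak k}
\newcommand{\anch}{\pi_\sharp}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\Zb}{Z^{\bullet}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}

\title{Noncommutative rigidity without metacurvature}
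\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,\pi,g)$ be a compact Riemannian Poisson manifold such that $\pi$ is unimodular and the metric contravariant connection is flat. Nothing is assumed about the metacurvature. We show that around every point, singular or not, $\pi$ is a constant combination of commuting translations and rotations, and that its leaves of maximal dimension extend to a singular Riemannian foliation. When these leaves are compact, we determine all such pairs $(\pi,g)$: a canonical exact $2$-form gauges $(\pi,g)$ into a pair satisfying all the conditions of E.~Hawkins, and this form vanishes exactly when the metacurvature does. An example shows that this can fail for noncompact leaves. Whatever the leaves, $\pi\neq0$ forces the simplicial volume of $M$ to vanish, and we find all simply connected $4$-manifolds which occur.
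\end{abstract}

\section{Introduction and main results}

A noncommutative deformation of a Riemannian manifold $(M,g)$ determines a Poisson tensor $\pi$. Hawkins \cite{haw1,haw2} found three conditions on the pair $(\pi,g)$:
\begin{enumerate}
\item[$(H_1)$] the metric contravariant connection $\D$ is flat;
\item[$(H_2)$] $\D$ has zero metacurvature;
\item[$(H_3)$] the Hamiltonian flows preserve the Riemannian density $\mu_g$.
\end{enumerate}
Conditions $(H_1)$ and $(H_3)$, obtained in \cite{haw1}, are forced as soon as the $1$-forms, the metric and the integral are deformed. Condition $(H_2)$ was added in \cite{haw2}, and comes from the further requirement that forms of all degrees be deformed.

Let us say that $(\pi,g)$ is of \emph{Killing type} if, around every point,
\begin{equation}\label{killing}
\pi=\frac12\sum_{i,j}a_{ij}\,X_i\wedge X_j,
\end{equation}
where $(a_{ij})$ is a constant invertible matrix and the $X_i$ are commuting Killing fields, independent on a dense open set. The classical limits of the Connes--Landi deformations \cite{CL} are the basic examples. The main theorem of \cite{haw2} says that, on a compact manifold, $(H_1)$--$(H_3)$ hold if and only if $(\pi,g)$ is of Killing type. Without compactness, Boucetta \cite{Bouc2} obtained further examples from the classical Yang--Baxter equation. Boucetta and Saassai \cite{BS} proved a local converse at regular points, assuming that $\D$ is an $\F^{reg}$-connection and that a certain primitive $\mathbf T$ of the metacurvature vanishes.

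Both structure theorems depend on $(H_2)$, which makes $\pi$ polynomial in the affine coordinates of its leaves. The conditions of \cite{haw1} are much softer. For instance, every symplectic structure on a torus satisfies $(H_1)$ for a suitable metric. This leaves the following problem: describe the compact solutions of $(H_1)$ and $(H_3)$, and decide whether these two conditions restrict the topology of $M$. We study it with $(H_3)$ weakened to \emph{unimodularity}, that is, the existence of some positive density invariant under the Hamiltonian flows.

Our first result shows that $(H_2)$ has no influence on the singularities of $\pi$.

\begin{thm}\label{local}
Let $(M,\pi,g)$ be a compact connected Riemannian Poisson manifold. Assume that $\pi$ is unimodular and that $\D$ is flat, and let $2r$ be the maximal rank of $\pi$.
\begin{enumerate}
\item[\rm(1)] The set $M^{reg}$ is connected and $\D$ is an $\F^{reg}$-connection. The symplectic leaves of dimension $2r$ are the regular leaves of a singular Riemannian foliation of $(M,g)$.
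\item[\rm(2)] Every point of $M$ is the origin of a chart with values in $\R^k\times V$, with $V$ a Euclidean space, in which
\[\pi=\frac12\sum_{i,j=1}^{2r}a_{ij}\,X_i\wedge X_j .\]
Here $(a_{ij})$ is constant and invertible, $X_1,\dots,X_k$ are the coordinate fields of $\R^k$, and $X_{k+1},\dots,X_{2r}$ form a basis of an abelian subalgebra of $\mathfrak{so}(V)$.
\end{enumerate}
\end{thm}

There is a simple way to produce solutions. If $B$ is a closed $2$-form such that $\sigma_B:\alpha\mapsto\alpha+i_{\anch\alpha}B$ is an automorphism of $T^*M$, let $\pi^B$ be the gauge transform of $\pi$ and $g^B$ the metric which makes $\sigma_B$ an isometry. This operation preserves $(H_1)$ and unimodularity. Our second result says that, when the leaves are compact, it accounts for everything that is gained by dropping $(H_2)$.

\begin{thm}\label{global}
Let $(M,\pi,g)$ be a compact connected Riemannian Poisson manifold whose symplectic leaves of maximal dimension are compact. The following are equivalent:
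\begin{enumerate}
\item[\rm(a)] $\pi$ is unimodular and $\D$ is flat;
\item[\rm(b)] there is an exact $2$-form $B$ such that $(\pi^B,g^B)$ is of Killing type, and hence satisfies $(H_1)$--$(H_3)$.
\end{enumerate}
In this case there is a canonical choice of $B$, which vanishes if and only if the metacurvature of $\D$ does.
\end{thm}

The next consequence of Theorem \ref{local} needs no assumption on the leaves.

\begin{cor}\label{top}
\begin{enumerate}
\item[\rm(1)] A compact connected manifold carrying a pair $(\pi,g)$ with $\pi\neq0$ unimodular and $\D$ flat has zero simplicial volume.
\item[\rm(2)] A compact simply connected $4$-manifold carries such a pair if and only if it is diffeomorphic to a connected sum of copies of $S^4$, $\pm\mathbb{CP}^2$ and $S^2\times S^2$.
\end{enumerate}
\end{cor}

Thus a compact hyperbolic manifold or a K3 surface, endowed with any metric, has no deformation with $\pi\neq0$ in the sense of \cite{haw1} that includes its $1$-forms, metric and integral.

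Unimodularity cannot be removed from Theorem \ref{local}, because of the Podle\'s sphere \cite[Section 3]{haw2}. Compactness of the leaves cannot be removed from Theorem \ref{global} either (Example \ref{liouville}). For noncompact leaves we do not obtain a global classification, and we do not know whether $\pi$ alone is always gauge equivalent to the Poisson tensor of a pair of Killing type.

The main difficulty lies at the singular points. We reach them along geodesics orthogonal to the leaves, on which $\pi$ is a constant combination of Jacobi fields. Several ingredients are borrowed. The recurrence argument of Proposition \ref{Fconn} is the one familiar from the Borel density theorem. Poisson tensors preserved by the gradients of their Casimir functions were studied in \cite{Bouc3}. Homotheties and linearized vector fields are standard tools for singular Riemannian foliations \cite{Mol,MR}, and the spectral sequence argument of Lemma \ref{abelian} appears in \cite{GR}. For regular Riemannian foliations with compact flat leaves, torus actions were constructed in \cite{Cor}.

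Section 2 collects some preliminaries. Sections 3 and 4 treat the regular set and the singular set. Theorem \ref{local} and Corollary \ref{top} are proved in Section 5, and Theorem \ref{global} in Section 6.

\begin{nota}
We write $n=\dim M$, $\beta(\anch\alpha)=\pi(\alpha,\beta)$ and $H_u=\anch(du)$. The Koszul bracket is $[\,,]_\pi$, the symplectic foliation is $\Sf$, and $M^{reg}$ is the set where the rank of $\pi$ is locally constant. The symplectic form $\omega$ of the leaves is normalized by $i_{\anch\alpha}\omega=\alpha|_{T\Sf}$. A \emph{local Casimir} is a locally defined function $u$ with $H_u=0$.
\end{nota}

\section{Preliminaries}

\subsection{The metric contravariant connection}
The connection $\D$ is characterized by $\D g=0$ and $\D_\alpha\beta-\D_\beta\alpha=[\alpha,\beta]_\pi$ (see \cite{Bouc1}). It is an \emph{$\F^{reg}$-connection} if $\D_\xi=0$ for all $\xi\in\Ker\anch$ over $M^{reg}$. Since $[du,\alpha]_\pi=L_{H_u}\alpha$, we have
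\begin{equation}\label{tors}
\D_\alpha du=\D_{du}\alpha-L_{H_u}\alpha .
\end{equation}
For a vector field $Y$, the bivector $L_Y\pi$ is, up to sign, the antisymmetrization of $\D Y$. Hence parallel vector fields are Poisson.

If $(\pi,g)$ is of Killing type, then $\D_\alpha=\sum a_{ij}\,\alpha(X_i)L_{X_j}$ and $(H_1)$--$(H_3)$ hold \cite{haw2,Bouc2}. The only other fact we need about the metacurvature $\mathcal M$ is Hawkins's formula (see \cite[Section 2.2]{BS}): if $\alpha$ and $\beta$ are parallel, then
\begin{equation}\label{meta}
\mathcal M(\gamma,\beta,\alpha)=-\D_\gamma\D_\beta\,d\alpha .
\end{equation}

\subsection{Gauge transformations}\label{gauge}
Let $B$ be closed and $\sigma_B$ invertible. Then $\pi^B_\sharp=\anch\circ\sigma_B^{-1}$ defines a Poisson tensor, which has the same leaves as $\pi$, with symplectic forms $\omega+B$. Moreover $\sigma_B$ is an isomorphism between the two cotangent Lie algebroids \cite{SW}. Being also an isometry, it intertwines the two metric connections, so $(H_1)$ is preserved. If $\mu$ is an invariant density for $\pi$, then $|\det\sigma_B|^{1/2}\mu$ is one for $\pi^B$, as one sees on $M^{reg}$ by comparing the Liouville densities. Finally, $-B$ transforms $(\pi^B,g^B)$ back into $(\pi,g)$. This proves the implication (b)$\,\Rightarrow\,$(a) of Theorem \ref{global}.

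\subsection{Jacobi fields}\label{jacobi}
We identify $T^*M$ with $TM$ by means of $g$, and denote by $\Phi_t$ the geodesic flow and by $G$ its generator. A vector field $X$ on $M$ defines the function $\widehat X(\xi)=\xi(X)$ on $T^*M$, whose Hamiltonian field is the cotangent lift $X^c$.

Let $w_1,\dots,w_s$ be a basis of an isotropic subspace of $T_\xi(T^*M)$. The projections $J_i(t)$ of $d\Phi_t(w_i)$ are Jacobi fields with $\langle J_i',J_j\rangle=\langle J_i,J_j'\rangle$. \emph{The product $J_1\wedge\dots\wedge J_s$ has only zeros of finite order}, and these are therefore isolated. Indeed, given $t_0$, we may assume that $J_1,\dots,J_k$ are independent at $t_0$ and that the others vanish there. The derivatives at $t_0$ of the latter are then independent and orthogonal to $J_1(t_0),\dots,J_k(t_0)$, so the order is $s-k$.

\section{The regular set}

From now on $(M,\pi,g)$ satisfies the hypotheses of Theorem \ref{local}, with $r\geq1$. We fix an invariant density $\mu=e^\phi\mu_g$, and we denote by $U$ the open set where $\pi$ has rank $2r$.

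\subsection{An action on the frame bundle}
Let $P$ be the bundle of linear isometries $p:\R^n\to T_x^*M$. A $1$-form $\beta$ corresponds to the function $s_\beta(p)=p^{-1}\beta$. The operator $\D_\alpha$ corresponds to an $\mathrm O(n)$-invariant vector field $h(\alpha)$ on $P$ which lifts $\anch\alpha$ and satisfies $h(\alpha)s_\beta=s_{\D_\alpha\beta}$. It is tensorial in $\alpha$, so $h(\alpha)=\sum_a s_\alpha^aE_a$ for uniquely determined vector fields $E_1,\dots,E_n$ on $P$.

\begin{lem}
The $E_a$ generate an action of $\R^n$ on $P$ which preserves a smooth positive density.
\end{lem}

\begin{proof}
We have
\[[h(\alpha),h(\beta)]=h(\D_\alpha\beta-\D_\beta\alpha)+\sum_{a,b}s^a_\alpha s^b_\beta\,[E_a,E_b].\]
Flatness says that the left side is $h([\alpha,\beta]_\pi)$, so the $E_a$ commute.

Endow $P$ with the product of $e^{2\phi}\mu_g$ and the Haar density. For any function $u$ we have $\dv_gH_u=-H_u\phi$, and therefore $\dv h(du)=\dv_gH_u+2H_u\phi=H_u\phi$. On the other hand, if $(\theta_a)$ is an orthonormal coframe, \eqref{tors} gives
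\[\sum_aE_a\,s^a_{du}=\sum_a\langle\D_{\theta_a}du,\theta_a\rangle=-\sum_a\langle L_{H_u}\theta_a,\theta_a\rangle=-\dv_gH_u=H_u\phi .\]
Hence $\sum_as^a_{du}\dv E_a=0$ for all $u$, that is, $\dv E_a=0$.
\end{proof}

\begin{prop}\label{Fconn}
Every local Casimir $u$ on $U$ satisfies $\D_{du}=0$ and $\D\,du=0$.
\end{prop}

\begin{proof}
The operator $C_u=\D_{du}$ is a skew-symmetric endomorphism of $T^*M$, and $\D_\alpha du=C_u\alpha$ by \eqref{tors}. Since $[du,\alpha]_\pi=0$, flatness gives $\D C_u=0$. For $p\in P$ over $U$, put
\[\mathfrak g_p=\{(p^{-1}\xi,\ p^{-1}\D_\xi\,p):\ \anch\xi=0\}\subset\R^n\oplus\mathfrak{so}(n).\]
This subspace depends continuously on $p$. The two identities above say that
\[\mathfrak g_{t\cdot p}=\tau_t(\mathfrak g_p),\qquad\text{where }\tau_t(v,C)=(v+Ct,C),\]
for small $t\in\R^n$. This then holds for all $t$, because each orbit lies over a leaf.

Fix a basis vector $e_a$ of $\R^n$. The curve $s\mapsto\tau_{se_a}(\mathfrak g_p)$ has polynomial Pl\"ucker coordinates. So it converges as $s\to+\infty$, and its limit is fixed by all the $\tau_{se_a}$. If $p$ is recurrent for the flow of $E_a$, this limit is $\mathfrak g_p$ itself. Recurrent points are dense by Poincar\'e's theorem, so every $\mathfrak g_p$ is fixed. Thus $(Ce_a,0)\in\mathfrak g_p$ whenever $(v,C)\in\mathfrak g_p$.

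In other words, every $\zeta$ in the image of $C_u$ satisfies $\anch\zeta=0$ and $\D_\zeta=0$. Then $C_u\zeta=\D_\zeta du=0$. So $C_u^2=0$, and $C_u=0$ by skew-symmetry.
\end{proof}

\begin{cor}\label{conseq}
\begin{enumerate}
\item[\rm(a)] The foliation $\Sf|_U$ is Riemannian for $g$, and the gradients of local Casimirs on $U$ are Poisson vector fields.
\item[\rm(b)] Each leaf in $U$ carries a complete flat metric $g'$, given by $g'(\anch\alpha,\anch\beta)=\langle\alpha,\beta\rangle$ for $\alpha,\beta\perp\Ker\anch$. Its Levi-Civita connection satisfies $\nabla'_{\anch\alpha}\anch\beta=\anch\D_\alpha\beta$.
\item[\rm(c)] The continuous function $f=e^\phi|\pi^r|$, which is positive exactly on $U$, is constant on the leaves. In particular each leaf in $U$ is relatively compact in $U$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) If $u,u'$ are local Casimirs, then $\langle du,du'\rangle$ is one too, and $\grad u$ is parallel.

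(b) The bundle $\Ker\anch$ and its orthogonal are parallel, so the formula defines a flat, torsion-free connection preserving $g'$. Its geodesics are the projections of the curves $s\mapsto(st)\cdot p$, which are defined for all $s$.

(c) Up to a constant, $\mu_g/|\pi^r|$ is the product of the Liouville density of the leaves and the Riemannian density of the local leaf space. So it is invariant under the Hamiltonian flows. Dividing $\mu$ by it gives $f$.
\end{proof}

\subsection{Geodesics orthogonal to the leaves}
Let $\X$ be the module of smooth vector fields on $M$ which are tangent to $\Sf$ over $U$. Put
\[Z=\{\xi\in T^*M:\ \xi(X)=0\text{ for all }X\in\X\},\qquad W_\xi=\{X^c(\xi):X\in\X\}\quad(\xi\in Z).\]
The set $Z$ is closed, and its part over $U$ is the conormal bundle $\Zo=\Ker\anch|_U$. On $\Zo$, the spaces $W_\xi$ are isotropic and project isomorphically onto $T\Sf$. They are tangent to a foliation whose plaques are the graphs, over the plaques of $\Sf$, of the differentials of local Casimirs. Let $\Theta_\xi\in W_\xi\otimes W_\xi$ be the lift of $\pi$.

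\begin{lem}\label{theta}
\begin{enumerate}
\item[\rm(a)] The field $G$ is tangent to $\Zo$ and preserves $\Theta$.
\item[\rm(b)] Over a neighborhood of any point of $M$, $\Theta$ is the restriction to $\Zo$ of a smooth tensor $\sum_\lambda\nu_\lambda^c\otimes e_\lambda$, where $\nu_\lambda\in\X$ and the $e_\lambda$ are vector fields on $T^*M$. In particular $\Theta$ extends continuously to $\overline{\Zo}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given $\xi\in\Zo$, solving the eikonal equation on the local leaf space gives a local Casimir $u$ with $|du|$ constant and $du=\xi$ at the base point. The graph of $du$ is invariant under $\Phi_t$, which acts on it as the flow of $\grad u$. This flow preserves $\pi$.

(b) For $\eta\in T_x^*M$, the operator $\D_\eta$ defines a lift of $\anch\eta$ to each point of $T_x^*M$. In local coordinates $(x^i,\xi_i)$ this lift is $\sum_\lambda\eta(\nu_\lambda)\,e_\lambda$. Here the $e_\lambda$ are the fields $\partial/\partial x^i$ and $\xi_j\,\partial/\partial\xi_k$, and the components of the vector fields $\nu_\lambda$ are components of $\pi$ and Christoffel symbols. By Proposition \ref{Fconn}, the lift vanishes for $\eta\in\Zo$. So $\nu_\lambda\in\X$, after multiplication by a cutoff function.

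At $\xi\in\Zo$, let $\ell:T_x\Sf\to W_\xi$ be the inverse of the projection. Since differentials of local Casimirs are parallel, the lift of $\anch\eta$ to $\xi$ is $\ell(\anch\eta)$. This means that $\sum\nu_\lambda(x)\otimes e_\lambda(\xi)=(1\otimes\ell)\pi$. It remains to note that $\ell(\nu_\lambda(x))=\nu_\lambda^c(\xi)$.
\end{proof}

Let $\xi\in\Zo$, let $\gamma$ be its geodesic, and let $J_1,\dots,J_{2r}$ be the Jacobi fields defined by a basis of $W_\xi$. As long as $\Theta_{\Phi_t\xi}=d\Phi_t(\Theta_\xi)$, and in particular as long as $\gamma$ stays in $U$, we have
\begin{equation}\label{piJ}
\pi(\gamma(t))=\frac12\sum_{i,j}a_{ij}\,J_i(t)\wedge J_j(t)
\end{equation}
with $(a_{ij})$ constant and invertible.

\begin{prop}\label{reach}
For every $x\in M$ there is a geodesic $\gamma:[0,1]\to M$ with $\gamma(1)=x$ and $\dot\gamma(t)\in\Zo$ for $t<1$. The set $U$ is dense and connected, and $U=M^{reg}$.
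\end{prop}

\begin{proof}
Let $C$ be the closure of a leaf in $U$. It is a compact connected subset of $U$ and a union of leaves. Let $\gamma$ be a shortest geodesic from $C$ to $x$. It is orthogonal to the leaf $L$ through $\gamma(0)$, and $L$ has no focal point on $\gamma([0,1))$. The $J_i$ come from variations through geodesics orthogonal to $L$, so they are independent for $t<1$. By continuity, \eqref{piJ} still holds at the first time $t_0$ when $\gamma$ leaves $U$, if there is one. Hence $t_0=1$. So $U$ is dense, and each of its points is joined to $C$ inside $U$.
\end{proof}

\section{The singular set}

\subsection{Crossing the singular set}
Call $\xi\in Z$ \emph{good} if there are $X_1,\dots,X_{2r}\in\X$ with the following two properties:
\begin{itemize}
\item the $X_i^c(\xi)$ are independent, so that $Z'=\{\widehat X_1=\dots=\widehat X_{2r}=0\}$ is a submanifold near $\xi$;
\item the pullback to $Z'$ of $\Xi=X_1\wedge\dots\wedge X_{2r}$ does not vanish to infinite order at $\xi$.
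\end{itemize}

\begin{lem}\label{good}
Near a good point, $Z$ coincides with $Z'$, the set $\Zo$ is dense in $Z$, and $G$ is tangent to $Z$ and preserves $\Theta$.
\end{lem}

\begin{proof}
Some derivative of $\Xi|_{Z'}$ is nonzero at the point, hence near it. So $\{\Xi\neq0\}$ is dense in $Z'$ near the point. Over the open subset of $M$ where $\Xi\neq0$, the set $Z'$ is a vector bundle, and its part over the dense set $U$ is $\Zo$. Thus locally $Z'\subset\overline{\Zo}\subset Z\subset Z'$. The last assertions follow from Lemma \ref{theta} by density.
\end{proof}

Put $\Zb=\bigcup_{t\in\R}\Phi_t(\Zo)$. By Proposition \ref{reach}, it meets every fiber of $T^*M$.

\begin{lem}\label{flowout}
Every point of $\Zb$ lies in $\overline{\Zo}$ and is good. On $\Zb$, the spaces $W_\xi$ are isotropic of dimension $2r$ and are preserved by $\Phi_t$.
\end{lem}

\begin{proof}
Points of $\Zo$ are clearly good. Let $\xi\in\Zo$ and $\xi(t)=\Phi_t\xi$. Let $I$ be the largest interval containing $0$ on which $\xi(t)\in\overline{\Zo}$ and $\Theta_{\xi(t)}=d\Phi_t(\Theta_\xi)$. It is closed, and it is a neighborhood of $0$.

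Let $t_1\in I$, say $t_1>0$. Formula \eqref{piJ} holds on $I$, so by \S\ref{jacobi} we have $\xi(t)\in\Zo$ for $t<t_1$ close to $t_1$. For these $t$, the space $W_{\xi(t)}$ is the image of $\Theta_{\xi(t)}$, and hence equals $d\Phi_t(W_\xi)$. By continuity, $W_{\xi(t_1)}\subset d\Phi_{t_1}(W_\xi)$. The right side is the image of $\Theta_{\xi(t_1)}$, which by Lemma \ref{theta}(b) lies in the span of the $\nu_\lambda^c(\xi(t_1))$. So equality holds.

Choose $X_i\in\X$ such that the $X_i^c(\xi(t_1))$ form a basis of this space. Then the $X_i^c(\xi(t))$ form a basis of $d\Phi_t(W_\xi)$ for $t\le t_1$ close to $t_1$. Projecting to $M$, we get
\[\Xi(\gamma(t))=c(t)\,J_1(t)\wedge\dots\wedge J_{2r}(t)\]
with $c$ continuous and $c(t_1)\ne0$. Thus $\Xi$ vanishes at most to finite order along the curve $\xi(t)$, $t\le t_1$, which lies in $Z'$. So $\xi(t_1)$ is good, and by Lemma \ref{good} the interval $I$ extends beyond $t_1$. Therefore $I=\R$.
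\end{proof}

\begin{prop}\label{Zinv}
We have $Z=\overline{\Zo}$, and $Z$ is invariant under the geodesic flow.
\end{prop}

\begin{proof}
By Lemma \ref{flowout}, $\overline{\Zo}=\overline{\Zb}$ is invariant. By Lemma \ref{good}, it then suffices to show that good points are dense in each fiber $Z_x$. This fiber is the orthogonal of $\X(x)=\{X(x):X\in\X\}$. Fix $\xi_0\in\Zb\cap Z_x$.

Suppose that $X\in\X$ vanishes at $x$, and let $R_X$ be its linearization at $x$. For $\xi\in T^*_xM$, the vector $X^c(\xi)$ is the vertical vector $-R_X^t\xi$, and $(G\widehat X)(\xi)=\langle R_X\xi,\xi\rangle$. Since $G$ is tangent to $Z$ near $\xi_0$, this quadratic form vanishes on an open subset of $Z_x$, and hence on $Z_x$. So the compression $\bar R_X$ of $R_X$ to $Z_x$ is skew-symmetric.

Choose $X_1,\dots,X_{2r}\in\X$ such that the $X_i^c(\xi_0)$ form a basis of $W_{\xi_0}$, the vectors $X_1(x),\dots,X_k(x)$ form a basis of $\X(x)$, and $X_j(x)=0$ for $j>k$. Write $R_j=R_{X_j}$. Since $W_{\xi_0}$ is isotropic, the independent vectors $R_j^t\xi_0$ are orthogonal to $\X(x)$, so they equal $-\bar R_j\xi_0$. Consequently the vectors $\bar R_j\xi$, $j>k$, are independent for all $\xi$ outside a proper algebraic subset of $Z_x$.

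We claim that such a $\xi$ is good. The $X_i^c(\xi)$ are independent. Since $\langle R_j\xi,\xi\rangle=0$ and $X_1(x),\dots,X_k(x)$ are independent, $Z'$ has a tangent vector at $\xi$ whose projection to $M$ is $\xi$. Along a curve in $Z'$ with this initial velocity,
\[\Xi=t^{2r-k}\,X_1(x)\wedge\dots\wedge X_k(x)\wedge R_{k+1}\xi\wedge\dots\wedge R_{2r}\xi+O(t^{2r-k+1}),\]
and the leading coefficient is nonzero.
\end{proof}

The function $f$ of Corollary \ref{conseq} is constant along the flow lines in $U$ of any $X\in\X$. So the flow of $X$ preserves $U$ and each leaf in $U$, and therefore it preserves $\X$. By the Stefan--Sussmann theorem \cite{Sus}, the orbits of $\X$ form a singular foliation $\Of$ with tangent spaces $\X(x)$. Its leaves in $U$ are the symplectic leaves. Proposition \ref{Zinv} says that a geodesic which is orthogonal to $\Of$ at one point is orthogonal to it everywhere. In other words, \emph{$\Of$ is a singular Riemannian foliation}.

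\subsection{The linear model}\label{model}
Fix $x\in M$. Let $O$ be the leaf of $\Of$ through $x$, let $k=\dim O$, and let $\nu O=Z|_O$ be its normal bundle, with fiber $V=Z_x$ at $x$. Let $N$ be a small neighborhood of $x$ in $O$. The exponential map identifies a disc bundle $\N\subset\nu N$ with an open subset of $M$. For $X\in\X$, we denote by $X^\ell$ the linearization of $X$ along $O$, a linear vector field on $\nu O$.

\begin{lem}\label{homog}
On $\N$, the tensor $\pi$ is invariant under the homotheties $v\mapsto\lambda v$, $0<\lambda\le1$. Each $X^\ell$ is tangent to $\Sf$ over $U\cap\N$, preserves the metric of $\nu O$, and coincides with the restriction of $X^c$ to $\nu O$.
\end{lem}

\begin{proof}
Let $u(v)=\frac12|v|^2$. By the Gauss lemma, $\grad u$ is the Euler field, and by Proposition \ref{Zinv} it takes its values in $Z$. So $u$ is a Casimir. By Corollary \ref{conseq}(a), the Euler field is Poisson on $U\cap\N$, and hence on $\N$.

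The homotheties therefore preserve $U$ and $\Sf$. The field $X^\ell$ is the limit, as $\lambda\to0$, of the pullbacks of $X$ by the homotheties. So it is tangent to $\Sf$ over $U\cap\N$, and $X^\ell u=0$. The restriction of $X^c$ to the conormal bundle is the dual of $X^\ell$, and $X^\ell$ is self-dual because it preserves the metric.
\end{proof}

The fields $X^\ell$ lift to the orthonormal frame bundle of $\nu O$. They form a vector space of complete fields which is invariant under their flows. The orbit $Q$ of a frame at $x$ is therefore a connected immersed submanifold, whose tangent spaces are spanned by these fields. It is a principal bundle over $O$, and its structure group is a Lie subgroup $K\subset\mathrm O(V)$, possibly not closed. Let $\kk\subset\mathfrak{so}(V)$ be the Lie algebra of $K$.

For $\xi\in Z$, let $L_\xi$ be the orbit of $\xi$ under the flows of the fields $X^c$, $X\in\X$. If $\xi\in\Zo$, then $L_\xi$ is a leaf of $W$. It covers a symplectic leaf and is relatively compact in $\Zo$, since $f$ and the norm are constant on it. By Lemma \ref{flowout}, $\Phi_t(L_\xi)$ is a leaf of $W$ which is relatively compact in the manifold $\Zb$. So the fields $X^c$ are complete on it, and
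\begin{equation}\label{Lxi}
L_{\Phi_t\xi}=\Phi_t(L_\xi).
\end{equation}
By Corollary \ref{conseq}(b), the universal cover of $L_\xi$ is $\R^{2r}$ for every $\xi\in\Zb$. Note also that $\Zb$ is open in $Z$.

\begin{lem}\label{abelian}
The Lie algebra $\kk$ is abelian, of dimension $2r-k$.
\end{lem}

\begin{proof}
Let $\xi$ belong to the nonempty open set $V\cap\Zb$. Then $L_\xi$ is a fiber bundle over $O$ with fiber $K\xi$. Passing to universal covers, we get a fiber bundle $F\to\R^{2r}\to\widetilde O$, where $F$ is a connected covering of the orbit $K^0\xi$ of the identity component.

Let $d$ and $e$ be the top degrees in which $F$ and $\widetilde O$ have nonzero homology with coefficients in $\mathbb Z/2$. In the Serre spectral sequence the term $E^2_{e,d}$ is nonzero and survives. Hence $d=e=0$, and $F$ is acyclic modulo $2$.

The universal cover of $K^0$ is $S\times\R^a$ with $S$ compact semisimple, and it acts transitively on $F$. So $F$ is a bundle whose fibers are the $S$-orbits, over a homogeneous space of $\R^a$. Since $H_1(F;\mathbb Z/2)=0$, this base has no torus factor and is contractible. The $S$-orbits are then closed manifolds which are acyclic modulo $2$, that is, points. Thus $[\kk,\kk]$ annihilates an open subset of $V$, and $[\kk,\kk]=0$.

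Now write $V=V_0\oplus\bigoplus_j\mathbb C_j$, where $\kappa\in\kk$ acts by zero on $V_0$ and by $i\,w_j(\kappa)$ on $\mathbb C_j$. The weights $w_j$ span $\kk^*$. If all the components of $\xi$ in the $\mathbb C_j$ are nonzero, then $2r=\dim L_\xi=k+\dim\kk$.
\end{proof}

\section{Proof of Theorem \ref{local} and Corollary \ref{top}}

We keep the notation of \S\ref{model}. A section of $Q$ over $N$ identifies $\N$ with $N\times V_\varepsilon$, where $V_\varepsilon$ is a ball in $V$. Choose coordinates $y$ on $N$, centered at $x$. Let $X_1,\dots,X_k$ be the coordinate fields, and let $X_{k+1},\dots,X_{2r}$ be a basis of $\kk$. These $2r$ commuting fields are combinations of fields $X^\ell$ with coefficients in $C^\infty(N)$. So they are tangent to $\Sf$ over $U$, and they form a frame of $T\Sf$ on a dense open set.

\begin{lem}\label{div}
If $Y$ is a smooth vector field on an open subset of $\N$ which is tangent to $\Sf$ over $U$, then $Y=\sum f_iX_i$ for unique smooth functions $f_i$.
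\end{lem}

\begin{proof}
On a dense open set we have $Y=\sum_{i\le k}f_iX_i+\kappa\cdot v$, where $\kappa$ is a function with values in $\kk$. The $f_i=dy_i(Y)$ are smooth. Let $z_j=p_j+iq_j$ be the coordinate on $\mathbb C_j$. The component of $Y$ in $\mathbb C_j$ is a smooth function $Y_j$, equal to $i\,w_j(\kappa)z_j$ on the dense set. Hence $p_j\operatorname{Re}Y_j+q_j\operatorname{Im}Y_j=0$ everywhere, and $\operatorname{Im}Y_j$ vanishes where $p_j=0$. It follows that $w_j(\kappa)=(\operatorname{Im}Y_j)/p_j$ extends smoothly. Since the $w_j$ span $\kk^*$, so does $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
On a dense open set, $\pi=\frac12\sum a_{ij}X_i\wedge X_j$. Lemma \ref{div}, applied to the fields $\anch\alpha$, shows that the vector fields $\sum_ia_{ij}X_i$ extend smoothly. A second application shows that the $a_{ij}$ do. The homotheties preserve $\pi$ and the $X_i$, so the $a_{ij}$ depend only on $y$. By \eqref{piJ} and \S\ref{jacobi}, $\pi$ has rank $2r$ at $\exp(t\xi)$ for $\xi\in V\cap\Zb$ and small $t\ne0$. Hence $(a_{ij})$ is invertible at $x$, and we may assume that it is invertible on $N$.

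In particular $k=2r$ exactly when $x\in U$. Together with Propositions \ref{Fconn}, \ref{reach} and \ref{Zinv}, this proves (1).

The inverse matrix defines a nondegenerate $2$-form $\omega$ on $N\times\kk$, invariant under the translations of $\kk$. For each $v\in V_\varepsilon$, the map $(y,\vartheta)\mapsto(y,e^\vartheta v)$ sends $\omega^{-1}$ to $\pi$. These maps are immersions for generic $v$, so $\omega$ is closed. Let $\omega_0$ be the constant form which agrees with $\omega$ at $(x,0)$. Since $\omega$ is closed and invariant, its components along $\kk\times\kk$ are constant, and
\[\omega-\omega_0=\omega'+\sum_j\omega'_j\wedge d\vartheta_j\]
with $\omega'$ and $\omega'_j$ closed forms on $N$. So $\omega-\omega_0$ has an invariant primitive vanishing along $\{x\}\times\kk$. Moser's method then gives, for $y$ near $x$, a diffeomorphism $(y,\vartheta)\mapsto(\psi(y),\vartheta+c(y))$, with $\psi(x)=x$, which pulls $\omega$ back to $\omega_0$. The change of coordinates $(y,v)\mapsto(\psi(y),e^{c(y)}v)$ makes the $a_{ij}$ constant. This proves (2).
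\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
(1) The closures of the leaves of $\Of$ form a singular Riemannian foliation \cite{AR}. Its leaf space is a compact Alexandrov space of dimension at most $n-2r$. Each of its leaves $C$ has a saturated tubular neighborhood, and every leaf $C'$ in this neighborhood is a fiber bundle over $C$ \cite[Chapter 6]{Mol}. We take for $C'$ the closure of a symplectic leaf in $U$. The image of $\pi_1(C')$ has finite index in $\pi_1(C)$.

By Molino's structure theorem \cite{Mol}, there is a fiber bundle $C''\to C'$, with $C''$ compact and connected, carrying a Lie foliation whose leaves are dense and cover the symplectic leaves. By Corollary \ref{conseq}(b), these leaves have polynomial growth and virtually abelian fundamental groups. By Carri\`ere's theorem \cite{Car}, polynomial growth implies that the structural Lie algebra is nilpotent. So the holonomy homomorphism maps $\pi_1(C'')$ to a simply connected nilpotent Lie group, and its kernel is the image of the fundamental group of a leaf. Hence $\pi_1(C'')$ is amenable, and so are $\pi_1(C')$ and $\pi_1(C)$.

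Refining the cover of the leaf space by the tubular neighborhoods, we obtain an open cover of $M$ of multiplicity at most $n-2r+1\le n$, by sets whose fundamental groups have amenable image in $\pi_1(M)$. By Gromov's vanishing theorem \cite{Gro}, the simplicial volume is zero.

(2) If $2r=4$, then $M$ is a single leaf by Corollary \ref{conseq}(c), so it admits a flat metric and is not simply connected. Hence $2r=2$, and $\Of$ is a nontrivial singular Riemannian foliation. By \cite[Theorem 1.4]{GeR}, a compact simply connected $4$-manifold with such a foliation is one of the stated connected sums. Conversely, these manifolds carry effective actions of the $2$-torus \cite{OR}, which give pairs of Killing type.
\end{proof}

\section{Proof of Theorem \ref{global}}

We assume (a), and that the leaves in $U$ are compact. We construct local torus actions, and then obtain $B$ by averaging.

\subsection{The algebroid and its connections}
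By Lemma \ref{div}, $\X$ is the module of sections of a Lie algebroid $A$ of rank $2r$, which equals $T\Sf$ over $U$. By the proof of Theorem \ref{local}, $\pi$ is the image of a nondegenerate section of $\wedge^2A$. So $\omega$ extends to a nondegenerate section of $\wedge^2A^*$, and $\anch$ lifts to a map $\rho:T^*M\to A$. Moreover:
\begin{equation}\label{factor}
\text{\emph{a smooth bundle map on $T^*M$ which vanishes on $\Zo$ factors smoothly through $\rho$.}}
\end{equation}
Indeed, its components are vector fields in $\X$. So it factors through the transpose of the anchor of $A$, which is $\omega\circ\rho$.

In particular $\D_\xi=\nabla_{\rho(\xi)}$ for a smooth $A$-connection $\nabla$ on $T^*M$, which is flat and metric by density. The dual connection on $TM$ preserves $T\Sf$ over $U$, and hence preserves $\X=\Gamma(A)$. The formula
\[X\cdot\omega(X',Y)=\omega(\nabla'_XX',Y)+\omega(X',\nabla_XY)\]
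then defines a smooth $A$-connection $\nabla'$ on $A$. Over $U$ it is the connection of Corollary \ref{conseq}(b), so it is flat and torsion-free.

\subsection{Local torus actions}
Let $O$, $Q$, $K$ and $V$ be as in \S\ref{model}. We first show that $Q$ is compact. For small $\xi\in\Zo$, the exponential map sends $L_\xi$ diffeomorphically onto a symplectic leaf. By scaling and \eqref{Lxi}, $L_\xi$ is therefore compact for every $\xi\in\Zb$. So $O$ is compact, and $K\xi$ is compact for $\xi\in V\cap\Zb$.

Let $R$ belong to the Lie algebra of the closure $\overline K$. Then $R\xi\in\kk\xi$ on an open subset of $V$, and hence, this being an algebraic condition, wherever $\kk\xi$ has maximal dimension. The proof of Lemma \ref{div} gives $R\xi=\kappa(\xi)\xi$ with $\kappa:V\to\kk$ smooth. Differentiating at $0$, we get $R=\kappa(0)\in\kk$. So $K$ contains the identity component of $\overline K$. Hence $K$ and $Q$ are compact.

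We may now take for $\N$ a tubular neighborhood $Q\times_KV_\varepsilon$ of the whole of $O$. The pullback of $A$ to $Q\times V_\varepsilon$ is the tangent bundle of the slices $Q\times\{v\}$. So $\nabla'$ gives a smooth family $(\nabla^v)_{v\in V_\varepsilon}$ of flat torsion-free connections on $Q$. For a dense set of $v$, the slice covers a leaf in $U$, and $\nabla^v$ is the Levi-Civita connection of a flat metric.

By Bieberbach's theorem, $\pi_1(Q)$ has a unique maximal abelian normal subgroup $\Lambda\cong\mathbb Z^{2r}$. It has finite index, and it is the kernel of the linear holonomy of any flat metric. By continuity, it has trivial linear holonomy for every $\nabla^v$. Let $\widehat Q$ be the corresponding finite cover. For each $v$, the parallel fields on $\widehat Q$ commute and span the tangent bundle, so they make $\widehat Q$ a homogeneous torus. For $\lambda\in\Lambda$, let $X_\lambda$ be the parallel field whose orbits close up at time $1$ in the class $\lambda$. It depends smoothly on $v$, since the periods of the parallel $1$-forms do. These fields generate an action of $T=(\Lambda\otimes\R)/\Lambda$ on $\widehat Q\times V_\varepsilon$.

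The lifts to $\widehat Q$ of the elements of $K$ form a compact group, which acts freely on $\widehat Q\times V_\varepsilon$ with quotient $\N$ and permutes the $X_\lambda$. The subgroup fixing all the $X_\lambda$ is open and normal. Dividing by it, we obtain the following.

\begin{quote}
\emph{The torus $T$ acts on a finite normal cover $\widehat\N$ of $\N$, and the deck transformations normalize this action. Its fundamental fields $X_1,\dots,X_{2r}$ form a $\nabla'$-parallel frame of $A$.}
\end{quote}

At a point of $U$, the $X_\lambda$ span over $\mathbb Q$ the same space as the lattice of translations of the flat leaf. So, on the overlap of two such tubes, the two frames are related by a smooth matrix which is rational on a dense open set, and hence locally constant. Consequently the averaging operators defined on the various tubes agree. We write $\bar\alpha$ for the average of a tensor $\alpha$. On forms on $\widehat\N$ with zero average, the operator $\Delta=\sum_iL_{X_i}^2$ is invertible, by Fourier series, and its inverse commutes with $d$, $L_{X_j}$ and $i_{X_j}$.

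\subsection{The gauge transformation}
Let $\Omega$ be the $2$-form on $U$ which extends $\omega$ and has kernel $(T\Sf)^\perp$. We have
\begin{equation}\label{dOmega}
i_{X'}i_X\,d\Omega=0\qquad\text{for }X,X'\text{ tangent to }\Sf .
\end{equation}
Indeed, $\omega$ is closed on the leaves. And if $Y$ is the gradient of a local Casimir, then $i_Yd\Omega=L_Y\Omega$ vanishes on the leaves because $Y$ is Poisson. The same identity then holds for $\bar\Omega$.

We work on $\widehat\N$. The commuting operators $\nabla_{X_i}$ integrate to an isometric action $t\mapsto\mathsf P_t$ of $\Lambda\otimes\R$ on the cotangent bundle, by parallel transport. Over $U$, every covector is uniquely written as $\alpha=\alpha_0+i_Y\Omega$, with $\alpha_0\in\Zo$ and $Y=\anch\alpha$. Differentials of local Casimirs are both parallel and invariant under the $X_j$, and the forms $\theta_j=i_{X_j}\Omega$ are parallel. Hence
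\[\mathsf P_t(\alpha_0+i_Y\Omega)=t_*\alpha_0+i_{t_*Y}\Omega .\]
By density, $\mathsf P$ is thus an action of $T$. Define a smooth endomorphism of $T^*\widehat\N$ by
\[\sigma=\int_T(t_*)^{-1}\circ\mathsf P_t\ dt .\]
It satisfies $\sigma\circ\mathsf P_t=t_*\circ\sigma$, and over $U$ we have $\sigma\alpha=\alpha+i_{\anch\alpha}(\bar\Omega-\Omega)$. By \eqref{factor},
\[\sigma=1+b\circ\rho\]
for a smooth bundle map $b:A\to T^*\widehat\N$, given over $U$ by $b(X)=i_X(\bar\Omega-\Omega)$. The $1$-forms $b(X_i)$ have zero average. By \eqref{dOmega}, Cartan's formula and density,
\begin{equation}\label{IM}
i_{X_j}\,d\bigl(b(X_i)\bigr)=L_{X_i}\,b(X_j).
\end{equation}

Although $\Omega$ need not extend across the singular set, $b$ comes from a smooth $2$-form. Put
\[\beta=\sum_iL_{X_i}\Delta^{-1}b(X_i),\qquad B=d\beta .\]
By \eqref{IM},
\[i_{X_j}B=\sum_iL_{X_i}\Delta^{-1}L_{X_i}\,b(X_j)=b(X_j).\]
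So $B$ is closed, has zero average and satisfies $i_XB=b(X)$ for all $X\in A$. These properties determine it, because a closed form killed by all the $i_{X_j}$ is invariant. Hence $B$ descends to $\N$, and the forms defined on the various tubes glue to a canonical closed $2$-form $B$ on $M$ with $\sigma_B=\sigma$.

The form $B$ is exact. Averaging $\beta$ over the deck group gives a primitive with zero average on each tube. On an overlap, the difference $\delta$ of two such primitives is the differential of a unique function with zero average, namely $\sum L_{X_i}\Delta^{-1}\delta(X_i)$. By uniqueness these functions form a cocycle, which a partition of unity splits.

\subsection{End of the proof}
We have $\omega+B|_A=\bar\omega$. Since $\bar\Omega$ is invariant and satisfies \eqref{dOmega}, the functions $\bar\omega(X_i,X_j)$ have zero differential over $U$, and so they are constant on $\widehat\N$. On a $T$-orbit over $U$, the invariant form $\bar\omega$ is cohomologous to the symplectic form $\omega$. So $\bar\omega^r$ has nonzero integral, and $\bar\omega$ is nondegenerate everywhere.

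The identity $\det(1+EE')=\det(1+E'E)$ shows that $\det\sigma_B=\det(\omega^{-1}\bar\omega)\neq0$. Thus $(\pi^B,g^B)$ is defined. The tensor $\pi^B$ is the image of $\bar\omega^{-1}$, so it has the form \eqref{killing}. Finally $\sigma_B$ carries the isometric action $\mathsf P$ to the natural action of $T$, so the $X_i$ are Killing fields for $g^B$. This proves (b).

If $B=0$, then $(\pi,g)$ is of Killing type and $\mathcal M=0$. Conversely, suppose that $\mathcal M=0$, and work over $U$. By \eqref{meta}, the periodic function $t\mapsto\mathsf P_t^{-1}\,d\theta_i(t\cdot y)$ has zero second derivatives, for every point $y$. So it is constant, and $d\theta_i$ is parallel. Let $w$ be the matrix $(\omega(X_i,X_j))$, and let $(e_j)$ be the frame of $T\Sf$ dual to $(\theta_j)$. The $e_j$ are parallel for $\D$. Since $d\theta_i|_{T\Sf}=L_{X_i}\omega$, we have
\[d\theta_i(e_j,e_l)=X_i\cdot(w^{-1})_{jl}.\]
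This function is constant on the orbits and has zero average, so it vanishes. Hence $w$ is constant on the orbits, and the $X_j$ are parallel for $\D$. By \eqref{dOmega}, $L_{X_i}\theta_j=i_{X_j}d\theta_i$. This form is parallel and takes its values in $\Zo$, so it is invariant. Having zero average, it vanishes. Therefore $b(X_j)=\bar\theta_j-\theta_j=0$, and $B=0$. \qed

\medskip
We conclude by showing that small denominators can obstruct (b) when the leaves are not compact.

\begin{exple}\label{liouville}
Let $M=(\R^2/\mathbb Z^2)\times S^1$, with $z$ the coordinate on $S^1$. Let $(s_1,s_2)$ be orthonormal linear coordinates on $\R^2$ such that $\partial_1=\partial/\partial s_1$ has Liouville slope. Choose pairwise non-proportional $m_j\in\mathbb Z^2$ with $0<|m_j\cdot\partial_1|\le|m_j|^{-j}$. Let $\varphi$ be the smooth function on $\R^2/\mathbb Z^2$ with Fourier coefficients $m_j\cdot\partial_1$ at $\pm m_j$, and zero elsewhere. Put $\pi=\partial_1\wedge\partial_z$, and let $g$ be the metric with orthonormal coframe
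\[\theta_1=ds_1,\qquad\theta_2=ds_2,\qquad\theta_3=dz+\varphi\,ds_1 .\]
The Koszul brackets of the $\theta_i$ vanish, so the $\theta_i$ are parallel and $(H_1)$ holds. Condition $(H_3)$ is clear, and the leaves are dense.

Suppose that some $(\pi^B,g^B)$ is of Killing type, with local Killing fields $X_1,X_2$. The forms $\sigma_B\theta_i$ are parallel, and hence invariant under $X_1$ and $X_2$. So the following vector fields are invariant too:
\begin{itemize}
\item $\partial_z=\anch\theta_1$ and $X=-\anch\theta_3=\partial_1-\varphi\,\partial_z$;
\item the $g^B$-dual $Y$ of $\sigma_B\theta_2=\theta_2$, which has the form $Y=\partial_2+a\,\partial_z+a'X$.
\end{itemize}
Then
\[[Y,X]=-(\partial_2\varphi+Xa)\,\partial_z-(Xa')\,X\]
is invariant. So $\partial_2\varphi+Xa$ is constant on the leaves, and hence on $M$. If $a_0$ is the mean of $a$ over $z$, it follows that $\partial_2\varphi+\partial_1a_0$ is constant. The Fourier coefficient of $a_0$ at $m_j$ then has modulus $|m_j\cdot\partial_2|$, which tends to infinity. This is impossible.
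\end{exple}

\end{document}
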